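\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{{\cal E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Exponential Suppression of the Hall Effect in Josephson Junction Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hall response of a quantum Josephson junction array vanishes faster than any power of $\hbar$ in the classical limit, uniformly in the size of the array and in the magnetic field. For arbitrary offset charges this holds up to a logarithmically long time. For a uniform offset charge it holds almost up to the much longer time $\hbar/E$, where $E$ is the charging energy, and the Hall conductivity at relaxation rate $\gamma$ is suppressed by $\exp[-c(\hbar\gamma/E)^{2/3}]$. The effect is nevertheless not zero: geometric phases leave a high-frequency Hall response proportional to $\exp(-\pi^2k_BT/E)$, which we calculate.
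\end{abstract}

\maketitle

\noindent PACS numbers: 74.81.Fa; 03.65.Vf; 03.65.Sq; 74.50.+r

\medskip

The Hall effect in Josephson junction arrays has been discussed for more than thirty years. A vortex that circles an island acquires a geometric phase fixed by the charge of the island, and quantum Hall states of vortices and of Cooper pairs were proposed early on \cite{qhe}. Zhu, Tan and Ao \cite{zta} argued that vortices never enter the islands, so that this phase exerts no transverse force on them, and predicted that the Hall effect disappears in the classical limit. Sonin \cite{sonin} derived its absence from a symmetry of the classical equations of motion, in which charge is continuous. In a real array the charges are quantized, and offset charges break that symmetry \cite{review}. Later work on lattice bosons obtained the sign and the temperature dependence of the Hall effect from Chern numbers, small clusters and equilibrium formulae \cite{lindner,auerbach}. To our knowledge, none of this work bounds the Hall response of a large quantum array as it approaches the classical limit. There are two obstacles. The standard semiclassical theorems \cite{egorov} concern a fixed number of degrees of freedom and stop at the logarithmic Ehrenfest time. Moreover, in an infinite system an arbitrarily small breaking of a symmetry may select a state with a finite response. Here we overcome both.

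We state the model and the results first. Take an $L\times L$ square array with periodic boundary conditions, $L\ge4$ and $N=L^2$, and put $\hbar=k_B=1$, $\beta=1/T$. The Hamiltonian is
\be
 H(q)=p\cdot\cE p+U(\theta),\qquad U=-\sum_a J_a\cos(d_a\cdot\theta-A_a).
 \label{H}
\ee
Island $j$ has phase $\theta_j$, integer Cooper pair number $n_j=-i\partial_j$ and offset charge $q_j$, and $p_j=n_j-q_j$. The geometric phase of Ref.~\cite{zta} corresponds to $2\pi q_j$. Each junction $a$ points along lattice direction 1 or 2, and $d_a\cdot\theta$ is the phase difference across it. The magnetic phases $A_a$ and the couplings $0\le J_a\le E_J$ are arbitrary. With capacitance $C_0$ to ground and $rC_0$ across each junction, $\cE=E(1-r\Delta)^{-1}$, where $E=2e^2/C_0$ and $\Delta$ is the lattice Laplacian. We write
\be
 x=T/E,\qquad \omega=\sqrt{ET}.
\ee
The classical unit of time is $1/\omega$, the effective Planck constant is $\omega/T=x^{-1/2}$, and the classical limit is $x\to\infty$. We assume $x\ge2$ and $E_J\le bT$, with $b$ fixed but arbitrary. The positive constants $c$, $C$ and $v/\omega$ depend only on $b$ and $r$, and may change from line to line. In particular, the array may be above or below any of its ordering temperatures.

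Let $I_a=J_a\sin(d_a\cdot\theta-A_a)$, and let $I^{(1)}$ and $I^{(2)}$ be the sums of $I_a$ over the two directions. The Hall response function in the Gibbs state of $H(q)$ is
\be
 \phi(t)=\frac{i}{2N}\big\langle[I^{(1)}(t),I^{(2)}]-[I^{(2)}(t),I^{(1)}]\big\rangle
 =\frac{i}{2N}\big\langle[I^{(1)}(t)+I^{(1)}(-t),I^{(2)}]\big\rangle .
\ee
Up to a sign convention, the Kubo formula with relaxation rate $\gamma$ gives the Hall conductivity
$\sigma_H(\gamma)=(4e^2/\hbar)\,\gamma^{-1}\int_0^\infty e^{-\gamma t}\phi(t)\,dt$.
We prove that for arbitrary offset charges and all $t$
\be
 |\phi(t)|\le CE_J^2\,x^3(1+\omega|t|)^2\exp\!\big[-c\,e^{-v|t|}(x/\ln x)^{1/2}\big].
 \label{main1}
\ee
For a uniform offset charge, the case considered in Ref.~\cite{zta}, we also prove
\be
 |\phi(t)|\le CE_J^2\,x^3(1+\omega|t|)^2\exp\!\Big[-\frac{c\,x}{(x^{1/3}+\omega|t|)^2}\Big],
 \label{main2}
\ee
and consequently
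\be
 |\sigma_H(\gamma)|\le C\,\frac{4e^2}{\hbar}\,x^6\exp\!\big[-c(\gamma/E)^{2/3}\big],\qquad E\le\gamma\le\omega .
 \label{main3}
\ee
Equation (\ref{main2}) is smaller than every power of $1/x$ for $|t|\le1/(E\ln x)$. In classical units this time is $\sqrt x/\ln x$, whereas the Ehrenfest time is of order $\ln x$. Along the way we obtain a sharp bound, Eq.~(\ref{streda}), on the charge that a magnetic field can induce. At the end we calculate the Hall effect that survives, Eq.~(\ref{nonzero}).

We begin by showing that thermal averages depend very weakly on any one offset charge. The method is a complex shift, in the spirit of Ref.~\cite{shift}. Expanding $\cE$ in powers of the adjacency matrix gives
\be
 \cE_{ij}\ge0,\qquad \sum_j\cE_{ij}=E,\qquad \sum_j\cE_{ij}\,e^{\mu|i-j|}\le2E ,
 \label{cap}
\ee
where $0<\mu\le1$ is fixed so that $8r(e^\mu-1)\le1$. Distances are lattice distances on the torus, with junctions located at their midpoints. We use the trace norm inequality \cite{bhatia}
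\be
 \|e^{M}\|_1\le\Tr e^{(M+M^\dagger)/2}.
 \label{tn}
\ee
It is a theorem for matrices. Our exponents are a quadratic function of $n$ plus a bounded operator, and it extends to them by cutting off the charges and removing the cutoff in the Dyson series.

Let $u$ be an integer vector with $\beta u\cdot\cE u\le\alpha\le1$. For a single island, $u=e_j$, we may take $\alpha=1/x$. Since $e^{iu\cdot\theta}H(q)e^{-iu\cdot\theta}=H(q+u)$, the partition function $Z(z)=\Tr e^{-\beta H(q+zu)}$ is entire and has period one. The Hermitian part of $H(q+i\kappa u)$ is $H(q)-\kappa^2u\cdot\cE u$. Thus for real $z$
\be
 \|e^{-\beta H(q+(z\pm i\kappa)u)}\|_1\le e^{\alpha\kappa^2}Z(z).
 \label{dom}
\ee
Suppose that an entire function $G$ of period one obeys $|G(z\pm i\kappa)|\le\Gamma Z(z)$ for all real $z$. A shift of contour bounds its $k$th Fourier coefficient by $\Gamma\bar Z e^{-2\pi\kappa|k|}$, where a bar denotes the average over a period. Hence
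\be
 |G(z)-\bar G|\le\frac{2\Gamma\bar Z}{e^{2\pi\kappa}-1}.
 \label{fourier}
\ee
The choice $G=Z$, $\kappa=\pi/\alpha$ gives
\be
 |Z(z)/\bar Z-1|\le1/\sinh(\pi^2/\alpha).
 \label{flatZ}
\ee
Next let $O(q+zu)$ be entire in $z$, with norm at most $\Gamma$ for $|{\rm Im}\,z|\le\kappa$, and covariant in the sense that $e^{iu\cdot\theta}O(q)e^{-iu\cdot\theta}=O(q+u)$. Apply Eqs.~(\ref{dom})--(\ref{flatZ}) to $G=\Tr Oe^{-\beta H}$, and note that $|\bar G|\le\Gamma\bar Z$ and $\alpha\kappa^2-2\pi\kappa\ge-\pi^2/\alpha$. For real $z$ we find
\be
 \big|\langle O(q+zu)\rangle_{q+zu}-\langle O(q)\rangle_q\big|\le C\,\Gamma\,e^{\alpha\kappa^2-2\pi\kappa}.
 \label{flatO}
\ee
For $\kappa\le1$ this follows simply from the bound $2\Gamma$.

The same Fourier coefficients give $|Z'|\le4\pi\bar Ze^{-\pi^2/\alpha}/(1-e^{-2\pi^2/\alpha})^2$. Since $\sum_j\partial\ln Z/\partial q_j=2\beta E\sum_j\langle p_j\rangle$, and all $\cE_{jj}$ equal $\cE_{00}$, we obtain
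\be
 \Big|\frac1N\sum_j\langle n_j-q_j\rangle\Big|\le2\pi x\,e^{-\pi^2T/\cE_{00}}\big[1+O(e^{-\pi^2T/\cE_{00}})\big].
 \label{streda}
\ee
No restriction on $E_J$ was used here. Isolated islands with $q_j=1/4$, for which Poisson summation gives the familiar exact result \cite{schon}, attain both the exponent and the prefactor. No change of the magnetic field can move the charge density by more than twice this amount. This bounds the equilibrium, or St\v{r}eda \cite{streda}, part of the Hall conductivity integrated over any interval of field.

We also need a bound on large charges. Write $H=H'+V$, where $V$ contains the four junctions at $j$, so that $H'$ commutes with $n_j$. Expand $\Tr e^{\pm p_j}e^{-\beta H}$ in $V$, and distribute $e^{\pm p_j}$ over the factors $e^{-\tau H'}$ in proportion to $\tau$. As $V$ changes $n_j$ by one, this replaces each $V$ by an operator of norm at most $8E_J$. H\"older's inequality then bounds the trace by $e^{8b}\Tr e^{-\beta H'\pm p_j}$. Completing the square produces the factor $e^{(r+1/4)x}$ and shifts $q$ by $\pm T\cE^{-1}e_j/2$, which affects at most five islands. By Eq.~(\ref{flatZ}) for $H'$, and because $\Tr e^{-\beta H'}\le e^{4b}Z$, we get $\langle e^{\pm p_j}\rangle\le Ce^{(r+1/4)x}$. Therefore, for every $q$,
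\be
 {\rm Prob}\big(|p_j|>(r+5)x\big)\le Ce^{-4x},\qquad\langle p_j^2\rangle\le Cx^2 .
 \label{tail}
\ee

Next we deal with the infinite system. At $q=0$ the Hall effect is forbidden by the complex conjugation $K$ of wave functions of $\theta$, which reverses the charges and leaves $U$ unchanged in any magnetic field. But setting all $N$ offsets to zero by Eq.~(\ref{flatO}) would cost a factor $N$. We show instead that the Gibbs state is locally almost real. The idea is the positivity argument of Vafa and Witten \cite{vafa}. We need a quantitative form of it, since our path integral has complex weights.

For an $\ell\times\ell$ block $\Lambda$, with $\ell<L$, define
\be
 X=\chi(\theta)\,e^{is\cdot p},\qquad Y=\frac{X-X^\dagger}{2i},\qquad\delta_\Lambda=\sup_{\chi,s}\langle Y\rangle_q .
\ee
Here $s\in[-\pi,\pi]^\Lambda$, and $\chi$ is a real continuous function of the phases in $\Lambda$ with $|\chi|\le1$. We claim that, for every $q$, the average over the $N$ translates of the block satisfies
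\be
 \frac1N\sum_\Lambda\delta_\Lambda\le e^{C\ell^2}e^{-2x}.
 \label{real}
\ee
By greedy coloring, the translates split into at most $C\ell^2$ families such that no junction touches two blocks of one family. Take one family, choose any $\chi$ and $s$ for each of its blocks, and set
\be
 Z_\lambda(q)=\Tr\exp\Big[-\beta H(q)+\lambda\sum_\Lambda Y_\Lambda(q)\Big],\qquad\lambda=e^{-\pi^2x/2}.
\ee
This function is entire and periodic in each $q_j$. Under $q_j\to q_j\pm i\kappa$, the Hermitian part of $Y_\Lambda$ for the block containing $j$ becomes $\cosh(s_j\kappa)Y_\Lambda$. For $\kappa=\pi x/2$ we have $\lambda\cosh\pi\kappa\le1$. By Eq.~(\ref{tn}), Eq.~(\ref{fourier}) therefore holds with $G$ and $Z$ both replaced by $Z_\lambda$ and with $\Gamma=e^{1+\pi^2x/4}$. So a change of one $q_j$ alters $\ln Z_\lambda$ by at most $Ce^{-3\pi^2x/4}$, and the same is true of $\ln Z$. The Peierls--Bogoliubov inequality \cite{simon} now gives
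\be
 \lambda\sum_\Lambda\langle Y_\Lambda\rangle_q\le\ln\frac{Z_\lambda(q)}{Z(q)}\le CNe^{-3\pi^2x/4}+\ln\frac{\int Z_\lambda\,dq}{\int Z\,dq},
 \label{pb}
\ee
with integrals over $[0,1]^N$. The Golden--Thompson inequality \cite{simon}, together with $e^{\lambda Y}\le1+\lambda^2+\lambda Y$ on each block, gives
\be
 Z_\lambda\le\Tr e^{-\beta H}\prod_\Lambda(1+\lambda^2+\lambda Y_\Lambda).
 \label{gt}
\ee

To evaluate the right side we use the Feynman--Kac formula. For any $S\in\mathbb R^N$ and any bounded function $\chi$ it reads
\be
 \Tr\big[\chi\,e^{iS\cdot p}e^{-\beta H(q)}\big]=\sum_{w\in\mathbb Z^N}e^{2\pi iq\cdot w}\int d\theta\,\chi(\theta)\,{\cal K}(\theta,S+2\pi w),
 \label{fk}
\ee
\be
 {\cal K}(\theta,S)={\cal K}_0\,e^{-TS\cdot\cE^{-1}S/4}\;\mathbb E\exp\Big[-\int_0^\beta U\big(\theta+\xi(\tau)+S\tau/\beta\big)\,d\tau\Big].
\ee
Here $\xi$ is a Brownian bridge with covariance $2\cE$ per unit time, and ${\cal K}_0$ is a positive constant. Integration over $q$ leaves only $w=0$. Expand the product in Eq.~(\ref{gt}), using $X^\dagger=\chi(\theta-s)e^{-is\cdot p}$. Both $\cE^{-1}$ and $U$ couple only nearest neighbors, so the shifts in different blocks contribute separate factors. The integral over $q$ of the right side of Eq.~(\ref{gt}) is therefore
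\be
 \int d\nu\prod_\Lambda\Big[1+\lambda^2-\frac{i\lambda}{2}(\zeta_\Lambda^+-\zeta_\Lambda^-)\Big].
 \label{vw}
\ee
The measure $\nu$ on $(\theta,\xi)$ has the positive weight ${\cal K}_0\exp[-\int U(\theta+\xi)d\tau]$ and total mass $\int Z\,dq$. With $\chi^+=\chi$ and $\chi^-(\theta)=\chi(\theta-s)$, the factors are
\be
 \zeta^\pm=\chi^\pm(\theta)\exp\Big\{-\frac T4\,s\cdot\cE^{-1}s-\int_0^\beta\big[U(\theta+\xi\pm s\tau/\beta)-U(\theta+\xi)\big]d\tau\Big\}.
\ee
They are real, and $|\zeta^\pm|\le e^{8b\ell^2}$ because at most $4\ell^2$ junctions touch a block. The term linear in $\lambda$ in Eq.~(\ref{vw}) is thus imaginary, and each bracket has modulus at most $\exp(2\lambda^2e^{16b\ell^2})$. Inserting this in Eq.~(\ref{pb}) and dividing by $\lambda$, we find $\sum_\Lambda\langle Y_\Lambda\rangle_q\le CNe^{16b\ell^2}e^{-\pi^2x/4}$. Taking suprema and adding the families proves Eq.~(\ref{real}).

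We now convert this into a selection rule. Let $q^\Lambda$ be $q$ with its entries in $\Lambda$ set to zero. Apply Eq.~(\ref{flatO}) to $X$, one island at a time, with $\kappa=\pi x/2$ and $\Gamma=e^{\pi\kappa}$. It gives
$|{\rm Im}\langle\chi e^{is\cdot n}\rangle_{q^\Lambda}|\le\delta'_\Lambda\equiv\delta_\Lambda+C\ell^2e^{-2x}$.
If $\rho(\theta,\theta')$ is the reduced density matrix on $\Lambda$ at offsets $q^\Lambda$, this says that $\int|{\rm Im}\,\rho(\theta+s,\theta)|\,d\theta\le\delta'_\Lambda$ for every $s$. Hence all matrix elements of $\rho_-=(\rho-K\rho K)/2$ in the charge basis are at most $\delta'_\Lambda$.

Let $O$ be a Hermitian operator on $\Lambda$ with $KOK=-O$, so that $\Tr\rho O=\Tr\rho_-O$. The projector $P$ onto $|n_j|\le(r+5)x$ for all $j\in\Lambda$ commutes with $K$ and has rank at most $(Cx)^{\ell^2}$. By Eq.~(\ref{tail}),
$\|\rho_--P\rho_-P\|_1\le2[\Tr\rho(1-P)]^{1/2}\le C\ell e^{-2x}$.
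Thus $|\langle O\rangle_{q^\Lambda}|\le\|O\|\,[(Cx)^{2\ell^2}\delta'_\Lambda+C\ell e^{-2x}]$. Together with Eq.~(\ref{real}), this shows that any collection of such operators obeys
\be
 \frac1N\sum_\Lambda|\langle O_\Lambda\rangle_{q^\Lambda}|\le Ce^{-x}\max_\Lambda\|O_\Lambda\|
 \qquad\text{for }\ell\le\ell_0\equiv c\,(x/\ln x)^{1/2}.
 \label{rule}
\ee
We choose $c$ small enough that $\ell_0^2\le x$ as well. For $\ell\ge L$ we take $\Lambda$ to be the whole array. The left side then vanishes by symmetry.

We turn to the dynamics. We need a light cone that moves at the classical speed $\omega$, and we adapt the method of Ref.~\cite{nrss} for anharmonic lattices. Let $g_a=e^{id_a\cdot\theta}$, and let $\tau_t$ and $\tau^0_t$ be the Heisenberg evolutions with and without $U$. For $0\le s\le t$ the operator $W=\tau^0_{t-s}(g_a)$ translates $\theta$ by $2(t-s)\cE d_a$. So $[U,W]=\delta U\,W$, where
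\be
 \delta U=U-WUW^{-1}=\sum_{a'}\big(c_{a'}g_{a'}+c_{a'}^*g_{a'}^{-1}\big),\qquad|c_{a'}|\le E_J(t-s)\,|d_a\cdot\cE d_{a'}| .
 \label{dU}
\ee
The operator $F(s)=\tau_s(W)$ interpolates between $\tau^0_t(g_a)$ and $g_a(t)$, and obeys
\be
 F'(s)=i\,\tau_s(\delta U)\,F(s).
 \label{ode}
\ee
For bounded $B$ it follows that $[F,B]'=i\tau_s(\delta U)[F,B]+i[\tau_s(\delta U),B]F$. The first term preserves the norm. Therefore
\be
 \|[g_a(t),B]\|\le\|[\tau^0_t(g_a),B]\|+2E_J\int_0^t(t-s)\sum_{a'}|d_a\cdot\cE d_{a'}|\;\|[g_{a'}(s),B]\|\,ds .
\ee
For $B=e^{i\theta_j}$ the first term is at most $2t|(\cE d_a)_j|$. For $B=e^{i\epsilon n_j}/\epsilon$ it is at most $|(d_a)_j|$. Multiply by $e^{\mu|a-j|}$, take the maximum over $a$, and iterate, using Eq.~(\ref{cap}), $EE_J\le b\omega^2$ and $E\le\omega$. Letting $\epsilon\to0$, and treating negative times in the same way, we obtain
\be
 \|[g_a(t),B]\|\le Ce^{v|t|-\mu|a-j|},\qquad B=e^{i\theta_j}\ \text{or}\ n_j .
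 \label{lr}
\ee
In particular $\|[I_a(t),I_{a'}]\|\le CE_J^2\min(1,e^{v|t|-\mu|a-a'|})$, which gives the crude bound
\be
 |\phi(t)|\le CE_J^2(1+\omega|t|)^2 .
 \label{crude}
\ee

The response can now be localized. By Eq.~(\ref{cap}), $p\cdot\cE p=E\sum_ip_i^2-\frac12\sum_{ij}\cE_{ij}(p_i-p_j)^2$. For a junction $a$ in direction 1, let $\Lambda$ be the block of side $\ell\ge2$ centered on it. Define $H^\Lambda$ by keeping in this expression, and in $U$, only the terms that lie entirely within $\Lambda$. Its charging matrix also obeys Eq.~(\ref{cap}), so its dynamics obeys Eq.~(\ref{lr}). Let $Q(t)$ be $I_a$ evolved with $H^\Lambda$. Duhamel's formula and the stationarity of the Gibbs state give, for $t\ge0$,
\be
 \big\langle[I_a(t)-Q(t),I_{a'}]\big\rangle=i\int_0^t\big\langle\big[[H-H^\Lambda,Q(s)],I'\big]\big\rangle\,ds,\qquad I'=I_{a'}(s-t).
\ee
Only terms of $H$ that cross the boundary of $\Lambda$ contribute. By Eq.~(\ref{lr}), the boundary junctions add at most $CE_J^3\ell\,e^{vt-\mu\ell/2}$ to the integrand. A charging term is $-\cE_{ij}D^2$, with $D=p_i-p_j$, $i\in\Lambda$ and $j\notin\Lambda$, and $[D^2,Q]=D[n_i,Q]+[n_i,Q]D$. In each product we commute $D$ past $I'$ where necessary, so that it acts on the Gibbs state. Equations (\ref{tail}) and (\ref{lr}) then give
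\be
 \big|\big\langle[[D^2,Q],I']\big\rangle\big|\le\|[n_i,Q]\|\,\big(4E_J\langle D^2\rangle^{1/2}+2\|[D,I']\|\big)\le CE_J^2\,x\,e^{vt-\mu|a-i|}.
\ee
Equation (\ref{cap}) bounds the sum of $\cE_{ij}e^{-\mu|a-i|}$ over these pairs by $CE\ell^2e^{-\mu\ell/2}$. The time integral supplies a factor $t$, and $tEx=\sqrt x\,\omega t$, while $tE_J\le b\sqrt x\,\omega t$. We absorb $\omega t$ by enlarging $v$, and treat negative times alike. We use this estimate for the junctions $a'$ inside $\Lambda$, and Eq.~(\ref{lr}) for all others. The result is
\be
 \Big|\phi(t)-\frac1N\sum_\Lambda\langle O_\Lambda(q)\rangle_q\Big|\le CE_J^2\sqrt x\,\ell^4e^{v|t|-\mu\ell/2},\qquad
 O_\Lambda(q)=\frac i2\sum_{a'}[Q(t)+Q(-t),I_{a'}],
 \label{local}
\ee
where $a'$ runs over the junctions of direction 2 in $\Lambda$. There is no error if $\Lambda$ is the whole array. The operator $O_\Lambda(q)$ is Hermitian and covariant, has norm at most $2\ell^2E_J^2$, and depends only on the offsets in $\Lambda$. When these vanish, $KQ(t)K=Q(-t)$ and so $KO_\Lambda K=-O_\Lambda$. In view of Eq.~(\ref{rule}), it remains only to pass from $q$ to $q^\Lambda$.

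Consider first a uniform offset charge. It enters $H^\Lambda$ only through a constant and a multiple of $\sum_{j\in\Lambda}n_j$, which commutes with $H^\Lambda$ and with $I_a$. Hence $O_\Lambda$ does not depend on it at all, however long the time. Apply Eq.~(\ref{flatO}) with $u$ equal to one on $\Lambda$ and zero elsewhere, $\alpha=\ell^2/x$ and $\kappa=\pi/\alpha$. This removes all offsets in the block at once, with an error $C\|O_\Lambda\|e^{-\pi^2x/\ell^2}$. For $2\le\ell\le\ell_0$, Eqs.~(\ref{rule}) and (\ref{local}) give
\be
 |\phi(t)|\le CE_J^2\,x^{5/2}\big[e^{-\pi^2x/\ell^2}+e^{-x}+e^{v|t|-\mu\ell/2}\big].
 \label{three}
\ee
Choose $\ell=\lceil x^{1/3}+4v|t|/\mu\rceil$. If $\ell\le\ell_0$, this proves Eq.~(\ref{main2}). If $\ell>\ell_0$, then $x/(x^{1/3}+\omega|t|)^2\le C\ln x$, and Eq.~(\ref{main2}) with a small enough $c$ follows from Eq.~(\ref{crude}).

To obtain Eq.~(\ref{main3}), put $g=\gamma/\omega$, so that $x^{-1/2}\le g\le1$ and $xg^2=(\gamma/E)^2$. For $\omega t\le(x/g)^{1/3}$ the exponent in Eq.~(\ref{main2}) is at most $-c(xg^2)^{1/3}/4$. For later times $\gamma t/2\ge(xg^2)^{1/3}/2$. Integrating against the remaining factor $e^{-\gamma t/2}$ produces the prefactor $C(E_J/\omega)^2x^3g^{-4}\le Cx^6$, as claimed.

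Now let the offset charges be arbitrary. We must continue $O_\Lambda$ to a complex value of one $q_j$, with imaginary part $\kappa$. The free evolution $\tau^0_t(g_a)$ depends on $q$ only through the scalar $e^{-2itd_a\cdot\cE q}$, where $\cE$ now refers to $H^\Lambda$. The interaction picture Dyson series therefore defines $g_a(t)$ as a bounded, invertible and entire function of $q$. Equations (\ref{dU}) and (\ref{ode}) remain valid with the same $\delta U$. Let $m(t)$ be the largest of the numbers $\ln\|g_a(t)^{\pm1}\|$. The polar decomposition gives $\|g_a(t)-(g_a(t)^{-1})^\dagger\|\le2\sinh m(t)$. The anti-Hermitian part of $\tau_s(\delta U)$ thus has norm at most $2\sinh m(s)\sum_{a'}|c_{a'}|$, and only this part changes the norms of $F$ and $F^{-1}$. Hence
\be
 m(t)\le2E|\kappa|t+C\omega^2\int_0^t(t-s)\sinh m(s)\,ds .
\ee
As long as $m\le1$ we have $\sinh m\le2m$, and iteration gives $m(t)\le2|\kappa|x^{-1/2}e^{vt}$. Negative times are the same. It follows that $\|O_\Lambda\|\le C\ell^2E_J^2$ throughout the strip of half-width $\kappa=\frac14\sqrt x\,e^{-v|t|}$.

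We apply Eq.~(\ref{flatO}) with this $\kappa$ and $\alpha=1/x$ to each island of $\Lambda$ in turn. This gives Eq.~(\ref{three}) with its first term replaced by $\exp(-\frac\pi2\sqrt x\,e^{-v|t|})$. If $\ell_0\ge2$ and $e^{v|t|}\le(x/\ln x)^{1/2}$, the choice $\ell=\lfloor\ell_0\rfloor$ proves Eq.~(\ref{main1}). Otherwise the exponential in Eq.~(\ref{main1}) is bounded below by a constant, and Eq.~(\ref{crude}) suffices.

Finally we show that the Hall effect does not vanish exactly. Take $r=0$, $J_a=E_J$, a uniform offset $q$, and a uniform flux such that the $A_a$ add up to $2\pi f$ counterclockwise around each plaquette. Let $E\to0$ at fixed $L$, $T$ and $E_J$. We have $\phi(0)=\phi'(0)=0$, so $\phi''(0)$ fixes the high-frequency tail $\sigma_H\simeq(4e^2/\hbar)\phi''(0)/\gamma^4$. The equations of motion give
\be
 \phi''(0)=\frac{4E^2}{N}\sum_k\langle p_k{\cal A}_k+{\cal A}_kp_k\rangle,\qquad{\cal A}_k=\sum_j\big(\partial_k\partial_jI^{(1)}\big)\,\partial_jI^{(2)} .
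\ee
By differentiating Eq.~(\ref{fk}), each average equals
$(2/Z)\sum_w\sin(2\pi q\sum_jw_j)\int d\theta\,{\cal A}_k\,\partial_{S_k}{\cal K}(\theta,2\pi w)$.
The term $w=0$ vanishes. The others carry the factor $e^{-\pi^2x|w|^2}$, and the derivative brings down $-\pi xw_k+O(1)$. The leading terms are thus $w=\pm e_k$. They describe a single phase slip on island $k$, that is, a vortex passing once around it. As $x\to\infty$ the bridge $\xi$ tends to zero, and the winding averages out the four junctions at $k$. If $U_k$ denotes $U$ without these junctions, dominated convergence gives
\be
 \phi''(0)=-16\pi\omega^2e^{-\pi^2x}\Big[\frac{\sin2\pi q}{N}\sum_k\frac{\int{\cal A}_k\,e^{-\beta U_k}d\theta}{\int e^{-\beta U}d\theta}+o(1)\Big].
\ee
Only the term $j=k$ of ${\cal A}_k$ survives the average over $\theta_k$. It becomes $\frac12E_J^2\sum_{i=1}^4\sin(\psi_i-\psi_{i+1})$, where $\psi_1,\dots,\psi_4$ are the phases of the neighbors of $k$ in counterclockwise order, parallel transported to $k$, and $\psi_5=\psi_1$. To lowest order in $\beta E_J$, two successive neighbors are linked through the far corner of their common plaquette. Each sine then averages to $-(\beta E_J/2)^2\sin2\pi f$, and
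\be
 \lim_{E\to0}\frac{e^{\pi^2T/E}\,\phi''(0)}{8\pi\omega^2E_J^2}=\sin2\pi q\,\Big[\Big(\frac{E_J}{T}\Big)^2\sin2\pi f+O\Big(\frac{E_J^3}{T^3}\Big)\Big].
 \label{nonzero}
\ee
For generic $q$ and $f$ and small $E_J/T$ this is not zero. It changes sign at $q=1/2$ and, to this order, at $f=1/2$, in agreement with the symmetries noted in Ref.~\cite{zta}.

We add two remarks on earlier work. First, Ref.~\cite{zta} places the classical regime at temperatures above the vortex tunneling amplitude. Our condition $T\gg E$ is more restrictive when $E_J\gg E$, and we do not treat the interval between the two scales, nor the quantum Hall regime below it. In return, no picture of vortices is needed, and the field may be arbitrarily strong. Second, Volovik \cite{volovik} objected to the exact result of Ref.~\cite{sonin} on the ground that the electronic spectrum is not particle-hole symmetric. Our bounds concern the phase model (\ref{H}) and do not exclude such a mechanism. They show that offset charges alone cannot imitate it at any order in $\hbar$, over the times covered.

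In conclusion, the absence of the classical Hall effect in a Josephson junction array survives charge quantization to all orders in $\hbar$, for every size and magnetic field, while geometric phases leave a remainder that is exponentially small. For a uniform offset charge the Hall conductivity is below every power of $E/T$ once the relaxation rate satisfies $E(\ln x)^2\le\gamma\le\omega$. We do not claim that the exponents in Eqs.~(\ref{main1})--(\ref{main3}) are optimal, and the limit $\gamma\to0$ at fixed $E$ remains open. The time $1/E$ is a natural end point for the present argument. By then the light cone contains about $x$ islands, and a block of that size can detect the offset charge: for isolated islands the $K$-odd operator $\sin(2\pi\sum_{j\in\Lambda}n_j/\ell^2)$ has average $e^{-\pi^2x/\ell^2}\sin2\pi q$ to leading order, which attains the first term of Eq.~(\ref{three}).

\end{document}
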